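\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\mean}{\operatorname{\mathbb{E}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent{\bf Proof} }{\hfill $\square$\par\medskip}
\newcounter{exampleno}
\newenvironment{example}{\par\refstepcounter{exampleno}\noindent{\bf Example \arabic{exampleno}} }{\hfill $\square$\par\medskip}

\title{Sharp asymptotics for the completely random T-tessellation and an optimal stability condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ki\^eu, Adamczyk-Chauvat, Monod and Stoica defined in 2013 a completely random T-tessellation of a convex polygon. From a counting bound of Kahn, they deduced that stable functionals have finite moments. Here the exact growth behind that result is determined. For every convex polygon of diameter $d$, the logarithm of the partition function at intensity $\tau$ is shown to be equivalent to $c\,e^{\sigma}/\sqrt{\sigma}$, where $\sigma=\tau d/\pi$. The constant $c$ is given by a variational formula, which is solved in closed form when no two diameters share an end. We derive the tail of the number of segments and a sharp growth threshold that replaces stability. At high intensity, almost all the edge length is found to gather along diameters of the domain.
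\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Random T-tessellations built on Poisson lines go back to Arak, Clifford and Surgailis \cite{acs}. The completely random T-tessellation (CRTT) of Ki\^eu, Adamczyk-Chauvat, Monod and Stoica \cite{kams} gives equal weight to all tessellations supported by a Poisson line pattern. It serves as the reference measure for a family of Gibbs models, so one needs to know which densities are integrable with respect to it.

Let $\mu$ be the distribution of the CRTT of a convex polygon $D$, and let $n(T)$ be the number of internal segments of $T$. Theorem~1 of \cite{kams} gives finite moments for stable functionals, that is for $0\le F\le K^{n}$. It amounts to the finiteness, for all $\tau>0$, of the partition function
\[
Z(\tau)=\mean\sum_{T\in\cT(\mathbf L)}\tau^{n(T)},
\]
where $\cT(\mathbf L)$ is the set of T-tessellations supported by the unit Poisson line process $\mathbf L$. The proof relies on Kahn's bound \cite{kahn} for the number of T-tessellations on $k$ arbitrary lines. For every $\epsilon>0$, that bound gives
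\[
\mu(n=k)\le\left(\frac{C_{\epsilon,D}}{(\log k)^{1-\epsilon}}\right)^k,\qquad \log\log Z(\tau)=O(\tau^{1+\epsilon}).
\]
We are not aware of sharper published estimates. The normalizing constant is raised as an open question in \cite{kams} and is again described as unknown in \cite{pseudo}.

Let $d$ be the diameter of $D$ and $\sigma=\tau d/\pi$. We prove that, for every convex polygon, there is a constant $c>0$ such that
\[
\log Z(\tau)\sim c\,\frac{e^\sigma}{\sqrt\sigma},\qquad
\mu(n=k)=\left(\frac{d/\pi}{\log k-\frac12\log\log k-1-\log c+o(1)}\right)^k .
\]
For instance $c=2e$ for a square. As a consequence, the constant $K$ in the stability condition may be replaced by $\frac\pi d(\log n-\frac12\log\log n-\beta)$ when $\beta>1+\log c$, and may not when $\beta<1+\log c$.

Several earlier ideas are used. Bounding the number of tessellations through an encoding, and decoding by a sweep, are due to Kahn \cite{kahn}. Long parallel segments joined by many short ones also underlie the near-optimality of his bound. Our Lemma~\ref{lem:stopping} adapts the deletion argument of Santos and Seidel \cite{ss}, applied to rectangulations by Ackerman, Barequet and Pinter \cite{abp}. Lemma~\ref{lem:history} is close to Knuth's problem on tight pavings \cite{knuth}, which concerns axis-parallel tessellations with a fixed number of long segments. Apart from classical integral geometry, the proofs below are self-contained.

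Section~\ref{sec:weights} sets up the notation. Section~\ref{sec:constant} defines the constant $c$ and evaluates it, with examples. The main theorem and the stability threshold are given in Section~\ref{sec:partition}. Section~\ref{sec:high} describes the CRTT at high intensity. Random objects are written in bold, and the two long proofs are placed in appendices.

\section{The weights of T-tessellations}
\label{sec:weights}

The domain $D$ is a compact convex polygon with non-empty interior and perimeter $l(D)$. A \emph{diameter} is a segment of length $d$ in $D$. Its ends are vertices. It makes an acute angle with each side adjacent to it, since otherwise $D$ would contain a longer segment. Two diameters always meet, because the diagonals of a convex quadrilateral have a larger total length than two opposite sides. So two diameters either cross or share an end.

A T-tessellation is identified with the finite set of its internal segments. They lie on distinct lines and have disjoint relative interiors. Each end lies on the boundary of the domain, or in the relative interior of another segment, which is said to \emph{block} it. Line patterns that are not in general position form a null set and are ignored. The CRTT with parameter $\tau$ has distribution
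\[
\mu_\tau(A)=Z(\tau)^{-1}\mean\sum_{T\in\cT(\mathbf L)}\tau^{n(T)}\mathbf 1_A(T),\qquad \mu=\mu_1 .
\]

We work in the dilated polygon $\Delta=(2\tau/\pi)D$ and put
\[
R=\operatorname{diam}\Delta=2\sigma,\qquad N=\sqrt{\frac{e^R}{2R}}=\frac{e^\sigma}{2\sqrt\sigma}.
\]
Let $\nu$ be the motion-invariant measure on lines for which the lines hitting a segment have measure equal to its length. We use the following classical facts \cite{santalo}. The lines hitting a convex set have measure half its perimeter, and the integral of their chord lengths is $\pi/2$ times its area. Moreover
\begin{equation}
\label{eq:nu}
d\nu=\tfrac12\sin\varphi\;d\varphi\,dx=\frac{\lambda^2\,du\,du'}{2(\lambda^2+(u-u')^2)^{3/2}} .
\end{equation}
In the first expression the line crosses a fixed axis at abscissa $x$ with angle $\varphi$. In the second it crosses two parallel axes, a distance $\lambda$ apart, at abscissas $u$ and $u'$.

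The \emph{weight} of a set $A$ of T-tessellations of $\Delta$ is
\begin{equation}
\label{eq:W}
W(A)=\sum_{k\ge0}\frac1{k!}\int\#\bigl(A\cap\cT(l_1,\dots,l_k)\bigr)\,\nu(dl_1)\cdots\nu(dl_k).
\end{equation}
Up to the dilation, $W=e^{l(D)/\pi}Z(\tau)\mu_\tau$. In particular
\begin{equation}
\label{eq:Wk}
W(n=k)=e^{l(D)/\pi}Z(1)\,\tau^k\mu(n=k).
\end{equation}

Weights will be estimated through \emph{descriptions}. These are lists of discrete choices and lines, in which each supporting line occurs exactly once. A set of descriptions is measured by counting the choices and integrating the lines against $\nu$, with a factor $1/j!$ for an unordered family of $j$ items. By \eqref{eq:W} and Fubini's theorem, this measure is at least $W(A)$ if every element of $A$ is determined by one of the descriptions. It is at most $W(A)$ if the descriptions yield distinct elements of $A$.

Let $\delta=R^{-2}$. A segment in $\Delta$ is \emph{short} if its length is at most $\delta$, \emph{long} if its length exceeds $R-\log^2R$, and \emph{medium} otherwise. The numbers of long and medium segments are denoted by $h$ and $g$. Because of the acute angles, the length of a segment decreases at least linearly as its ends move away from those of a diameter. Hence, for large $R$, the ends of a long segment are within $O(\log^2R)$ of the ends of a unique diameter, which the segment is said to \emph{occupy}. Two occupied diameters cannot cross.

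\section{A constant attached to the domain}
\label{sec:constant}

The following heuristic motivates the definitions. A family of $h$ non-crossing lines at bounded distance from a diameter has measure about $(2R)^{-h}/h!^2$. The short segments standing on them contribute about $e^{Rh}$. The product $N^{2h}/h!^2$ is largest when $h$ is of order $N$. Its logarithm is then of order $N$ as well, so the way each long segment ends affects the leading term. Long segments may end near the boundary, or against those of another diameter.

For a vertex $A$, let $C_A$ be the cone generated by $D-A$.

\begin{definition}
\label{def:plan}
A \emph{plan} consists of a set of pairwise non-crossing diameters together with the following data.
\begin{itemize}
\item At each end $A$ of these diameters, finitely many segments $G\subset C_A$, called \emph{fronts}.
\item For each front $G$, one or two \emph{arms} $G+\R_+v$. Here $v$ is the unit vector pointing from $A$ along one of the chosen diameters, and is not parallel to $G$. The arms at $A$ must have pairwise disjoint interiors.
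\item A \emph{mass} $m_a\ge0$ for each arm $a$. The arms of a given diameter must have the same total mass at its two ends.
\end{itemize}
For an arm $a=G+\R_+v$, let $w_a$ be its width and $\xi_a=\max_{X\in G}\langle X,v\rangle$. The \emph{value} of the plan is
\begin{equation}
\label{eq:value}
V(m)=\inf_p\sum_a m_a\left(1+p_a-\xi_a+\log\frac{w_a}{p_am_a}\right),
\end{equation}
where the $p_a$ are positive and add up to $1$ over the arms of each front. Terms with $m_a=0$ vanish. We set $c=c(D)=\frac12\sup V$, the supremum being over all plans.
\end{definition}

For a front with a single arm, $p_a=1$. For a front with two arms $a,a'$ of positive mass, the infimum is reached when
\begin{equation}
\label{eq:popt}
p_a^2/p_{a'}^2=m_a/m_{a'}.
\end{equation}
Write $|m|=\sum_am_a$. Multiplying all masses by $\lambda>0$ gives
\begin{equation}
\label{eq:scaling}
V(\lambda m)=\lambda V(m)-|m|\lambda\log\lambda .
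\end{equation}

Let $f$ be a diameter. If it makes angles $\alpha_1,\alpha_2$ with the two sides at one end and $\alpha_3,\alpha_4$ at the other, put
\[
\kappa_f=(\tan\alpha_1+\tan\alpha_2)(\tan\alpha_3+\tan\alpha_4).
\]

\begin{proposition}
\label{prop:constant}
For every convex polygon,
\[
e\max_f\sqrt{\kappa_f}\le c\le2\sqrt e\sum_f\sqrt{\kappa_f}.
\]
If no two diameters share an end, then $c=e\max_f\sqrt{\kappa_f}$.
\end{proposition}

\begin{proof}
The arms of $f$ at its first end $A$ satisfy
\begin{equation}
\label{eq:cone}
\sum_aw_ae^{-\xi_a}\le\int_{C_A}e^{-\langle X,v\rangle}\,dX=\tan\alpha_1+\tan\alpha_2,
\end{equation}
and similarly at the other end. Let $M$ be their total mass at one end, and suppose that $e^{p_a}/p_a\le\gamma$ for all arms. By concavity of the logarithm, the arms of $f$ contribute to the sum in \eqref{eq:value} at most
\[
2M\bigl(1+\log(\gamma\sqrt{\kappa_f}/M)\bigr)\le2\gamma\sqrt{\kappa_f}.
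\]
Taking $p_a\in\{1,\frac12\}$ allows $\gamma=2\sqrt e$, which gives the upper bound. If no two diameters share an end, a plan has at most one diameter. Each front then has one arm, and $\gamma=e$ is allowed.

Conversely, use a single diameter $f$, with many small fronts along the sides of the two cones. Then \eqref{eq:cone} is as close to an equality as desired. Masses proportional to $w_ae^{-\xi_a}$ at each end, with $M=e\sqrt{\kappa_f}$, give a value close to $2e\sqrt{\kappa_f}$.
\end{proof}

\begin{example}
For a rectangle with sides $x$ and $y$, the diameters are the two diagonals and $c=e(x/y+y/x)$.
\end{example}

\begin{example}
\label{ex:triangle}
In an equilateral triangle, the three sides are diameters with $\kappa_f=3$. Choose all three, and put small two-armed fronts along the angle bisectors, with symmetric masses. Then $p_a=\frac12$, and the sums in \eqref{eq:cone} approach $\tan(\pi/6)$. The computation above gives $c\ge2\sqrt{3e}>e\sqrt3$. So the closed form can fail when diameters share an end.
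\end{example}

\section{The partition function and the stability threshold}
\label{sec:partition}

The main theorem follows from two matching estimates, in which $R\to\infty$ while $D$ is fixed.

\begin{proposition}
\label{prop:upper}
For every real $\theta$,
\[
\int e^{2\theta h}\,2^{g}\,dW\le\exp\bigl((2ce^\theta+o(1))N\bigr).
\]
If the integral is restricted to tessellations that occupy only diameters from a given set, then $c$ may be computed over plans using only those diameters.
\end{proposition}

\begin{proposition}
\label{prop:lower}
Fix a plan with $|m|>0$. If $k=\frac12|m|NR+O(N)$ is an integer, then
\[
W(n=k)\ge\exp\bigl((V(m)-o(1))N\bigr).
\]
\end{proposition}

These are proved in Appendices~\ref{app:upper} and~\ref{app:lower}, with the help of the counting lemmas of Appendix~\ref{app:counting}.

\begin{theorem}
\label{thm:main}
Let $D$ be any convex polygon, $d$ its diameter, $c=c(D)$ and $\sigma=\tau d/\pi$. As $\tau\to\infty$,
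\begin{equation}
\label{eq:Z}
\log\mean\sum_{T\in\cT(\mathbf L)}\tau^{n(T)}\sim c\,\frac{e^\sigma}{\sqrt\sigma}.
\end{equation}
As $k\to\infty$,
\begin{equation}
\label{eq:tail}
\mu(n=k)=\left(\frac{d/\pi}{\log k-\frac12\log\log k-1-\log c+o(1)}\right)^k .
\end{equation}
\end{theorem}

\begin{proof}
Optimizing $\lambda$ in \eqref{eq:scaling} makes the total mass of a plan equal to its value. Apply this to nearly optimal plans, and then rescale the masses by a factor close to $1$. We obtain plans with $|m|=2c$ and value arbitrarily close to $2c$. By Propositions~\ref{prop:upper} and~\ref{prop:lower}, both the total weight and $W(n=k)$, for $k=cNR+O(N)$, equal $\exp((2c+o(1))N)$. This proves \eqref{eq:Z}.

Given a large $k$, choose $\tau$ such that $k=cNR=c\sqrt\sigma e^\sigma$. Then $2cN=k/\sigma$ and
\[
\sigma=\log k-\tfrac12\log\log k-\log c+o(1).
\]
By \eqref{eq:Wk},
\[
\mu(n=k)^{1/k}=\tau^{-1}e^{(1+o(1))/\sigma}=\frac{d/\pi}{\sigma-1+o(1)},
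\]
which is \eqref{eq:tail}.
\end{proof}

In particular, the stable functional $F=K^n$ with $K>1$ has moments of order $x$ that grow like a triple exponential of $x$: take $\tau=K^x$ in \eqref{eq:Z}. The theorem also shows how far stability can be relaxed. For large $k$, put
\[
s_\beta(k)=\left(\frac\pi d\Bigl(\log k-\tfrac12\log\log k-\beta\Bigr)\right)^k .
\]

\begin{corollary}
\label{cor:stability}
Let $F\ge0$ be a measurable functional, bounded on each set $\{n=k\}$.
\begin{enumerate}
\item If $\beta>1+\log c$ and $F\le s_\beta(n)$ whenever $n$ is large, then $\mean\sum_{T\in\cT(\mathbf L)}F(T)$ is finite.
\item If $\beta<1+\log c$ and $F\ge s_\beta(k)$ on $\{n=k\}$ for infinitely many $k$, then this expectation is infinite.
\item If $F=\phi(n)$, then $\mean\sum_{T\in\cT(\mathbf L)}F(T)^x$ is finite for all $x>0$ if and only if $\log^+\phi(k)=o(k\log\log k)$.
\end{enumerate}
\end{corollary}

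\begin{proof}
By \eqref{eq:tail},
\[
s_\beta(k)\mu(n=k)=\exp\bigl((1+\log c-\beta+o(1))\,k/\log k\bigr).
\]
This gives the first two claims. The third follows from $\log\mu(n=k)\sim-k\log\log k$.
\end{proof}

Thus every unnormalized density that satisfies the first condition, and is not almost surely zero, defines a Gibbs T-tessellation.

\section{The CRTT at high intensity}
\label{sec:high}

Let $\ell(T)$ be the total length of the internal segments of a tessellation of $D$.

\begin{theorem}
\label{thm:high}
Let $\TT\sim\mu_\tau$. As $\tau\to\infty$, in probability,
\[
\frac{n(\TT)}{\sqrt\sigma\,e^\sigma}\to c,\qquad
\frac{\ell(\TT)}{e^\sigma/\sqrt\sigma}\to\frac{cd}2 .
\]
A proportion of $\ell(\TT)$ tending to $1$ in probability is carried by segments whose ends are within $O(\tau^{-1}\log^2\tau)$ of the ends of a diameter. If no two diameters share an end, then with probability tending to $1$ all these segments follow one diameter, and it maximizes $\kappa_f$.
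\end{theorem}

\begin{proof}
For fixed real $\theta$, Equation~\eqref{eq:Z} and Proposition~\ref{prop:upper} give
\begin{align*}
\mean e^{\theta n(\TT)/\sigma}&=Z(\tau e^{\theta/\sigma})/Z(\tau)=\exp\bigl(2cN(e^\theta-1+o(1))\bigr),\\
\mean e^{2\theta h(\TT)}2^{g(\TT)}&\le\exp\bigl(2cN(e^\theta-1+o(1))\bigr).
\end{align*}
Apply Markov's inequality with small $\theta$ of either sign, and with $\theta=0$. It follows that $n/(NR)\to c$, $h/N\to c$ and $g/N\to0$ in probability. In $\Delta$, the long segments therefore have total length $(c+o(1))NR$, and the others at most $gR+n\delta=o(NR)$. Scaling back to $D$ proves the first two assertions.

If no two diameters share an end, at most one diameter $f$ is occupied. By Proposition~\ref{prop:upper} and the proof of Proposition~\ref{prop:constant}, the corresponding weight is at most $\exp((2e\sqrt{\kappa_f}+o(1))N)$. It is negligible unless $\kappa_f$ is maximal.
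\end{proof}

In a square, the edge length therefore concentrates on a single diagonal, each being chosen with probability tending to $1/2$.

\section{Discussion}

Raising $\tau$ is equivalent to dilating the domain. The results show that the free energy of the CRTT is far from proportional to the area. It is exponential in the diameter, and its leading constant depends only on the diameters and the corners at their ends. This should be kept in mind when fits of the model on windows of different sizes are compared.

Three questions are not settled here.
\begin{itemize}
\item Can the supremum in Definition~\ref{def:plan} be evaluated when diameters share an end, as in Example~\ref{ex:triangle}?
\item What is the next term in \eqref{eq:tail}? It would be needed at the critical value $\beta=1+\log c$.
\item What replaces the factor $c/\sqrt\sigma$ when the boundary is curved?
\end{itemize}

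\appendix

\section{Two counting lemmas}
\label{app:counting}

The first lemma accounts for long segments blocked by short ones. A \emph{history} on $h$ ordered items is a sequence $(J_1,t_1),\dots,(J_r,t_r)$ with $r\ge0$ and $t_1>\dots>t_r>0$. Here $J_j$ is a non-empty interval among the items left after $J_1,\dots,J_{j-1}$ have been removed. Items that are never removed are \emph{survivors}. Let $\omega(h,s)$ be the sum of
\[
\int_{t_1>\dots>t_r>0}e^{-\sum_j|J_j|t_j}\,dt_1\cdots dt_r
\]
over all sequences of intervals that leave $s$ survivors.

\begin{lemma}
\label{lem:history}
For $0\le s\le h$ and $0<p\le1$,
\[
\omega(h,s)=\frac{s+1}{h+1}\,\frac{(h+1)^{h-s}}{(h-s)!},\qquad
\sum_{s=0}^h\omega(h,s)p^{-s}\le e\left(\frac{e^p}p\right)^h .
\]
\end{lemma}

\begin{proof}
Clearly $\omega(h,h)=1$. For $s<h$, put $K_j=|J_1|+\dots+|J_j|$, so that $K_r=h-s$. Given these numbers, $J_j$ has $h-K_j+1$ possible positions and the integral equals $\prod_jK_j^{-1}$. Summing over the sets $\{K_1,\dots,K_{r-1}\}$ gives
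\[
\omega(h,s)=\frac{s+1}{h-s}\prod_{K=1}^{h-s-1}\left(1+\frac{h-K+1}K\right),
\]
which is the stated formula. The sum is then at most $p^{-h}\sum_j(p(h+1))^j/j!$.
\end{proof}

The second lemma counts the ways in which growing segments can block one another. Consider finitely many directed segments $[x_i,y_i]$, called \emph{probes}, where $y_i$ is the \emph{cap}. Assume that two open probes share at most one point and that no three share a point. Some pairs of probes are declared to \emph{interact}. A \emph{stopping} is a choice of points $z_i\in(x_i,y_i]$ such that
\begin{itemize}
\item the open parts $(x_i,z_i)$ of interacting probes are disjoint;
\item each $z_i\ne y_i$ lies in the open part of a probe interacting with $i$, which is said to stop $i$.
\end{itemize}

\begin{lemma}
\label{lem:stopping}
\begin{enumerate}
\item Among $q$ probes, let $q'$ be \emph{active}, each of them interacting with all other probes. The number of stoppings is at most $(6q)^{q'}/q'!$ times the number of stoppings of the non-active probes alone.
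\item Suppose that the probes form two families of sizes $s$ and $s'$, that only probes of different families interact, and that some linear function decreases strictly along every probe. Then there are at most $p^{-s}(1-p)^{-s'}$ stoppings, for any $0<p<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a stopping and an active probe $i$ that stops exactly $r$ probes. Delete $i$. Prolong these $r$ probes, one at a time, until they reach their cap or the open part of an interacting probe. The result is a stopping of the system without $i$.

The original stopping can be recovered from the new one, $i$ and $r$. Indeed, list the points where $(x_i,y_i)$ meets the new open parts, starting from $x_i$. The first $r$ points are the former ends of the prolonged probes. The next point is $z_i$, and $z_i=y_i$ if there is none.

Let $S_j$ be the largest number of stoppings of a subsystem made of all non-active probes and $j$ active ones. In any such stopping, at least $j/2$ active probes have $r\le2q/j$. Counting pairs made of a stopping and such a probe gives
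\[
(j/2)S_j\le j(1+2q/j)S_{j-1}.
\]
So $S_j\le(6q/j)S_{j-1}$, which proves the first claim.

For the second, visit the crossings of interacting probes in decreasing order of the linear function. When both probes reach a crossing, exactly one of them stops there, and these decisions determine the stopping. Take them at random, stopping the probe of the first family with probability $p$. Each probe stops at most once, so every stopping has probability at least $p^s(1-p)^{s'}$.
\end{proof}

\section{Proof of Proposition \ref{prop:upper}}
\label{app:upper}

Put
\[
H=\log^3R,\qquad\eta=1/H,\qquad\varepsilon=(\log R)^{-1/2}.
\]
Throughout, $R$ is large and implicit constants depend only on $D$ and $\theta$. The notation $o(h)$ stands for $h$ times a quantity that tends to $0$ uniformly as $R\to\infty$.

Cut each long segment at the perpendicular bisector of its diameter. The two halves are called \emph{rays}. Consider a ray ending near the vertex $A$, and let $v$ be the direction of its diameter from $A$. The \emph{depth} of a point $X$ is $\langle X-A,v\rangle$. The \emph{offset} of the ray is its coordinate orthogonal to $v$ at depth $H$, measured from the diameter. Offsets lie in $[-H,H]$, and rays make an angle $O(H/R)$ with their diameter. The long segments occupying a given diameter have their offsets in the same order at both ends.

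\subsection{Placing the rays in arms}

\begin{lemma}
\label{lem:types}
There are a constant $C_1$ and a partition of the tessellations into $e^{O(H^3)}$ \emph{types} with the following properties. A type determines the occupied diameters, a system of $O(H^2)$ fronts and arms for them as in Definition~\ref{def:plan}, and a set $U\subset\R$ of measure at most $R^{-1/5}$. In each tessellation, some rays can be \emph{placed} in an arm with their vertex and direction, in such a way that:
\begin{enumerate}
\item[(a)] An unplaced ray has its offset in $U$, or its line meets that of another long segment of the same diameter at a depth in $[0,H]$.
\item[(b)] A ray placed in $a$ has its offset in the interval $I_a$, of length $w_a$, onto which $a$ projects. Its end has depth at least $\xi_a-C_1\eta$.
\item[(c)] If a placed ray ends on another placed ray, they are placed in the two arms of one front. For each of these arms $a$, the meeting point has depth less than $\xi_a+C_1\eta$.
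\item[(d)] If a ray placed in $a$ ends at depth at least $\xi_a+C_1\eta$, no ray placed in another arm ends within distance $\delta$ of that end.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat each vertex $A$ separately and take it as the origin. Let $v_1,\dots,v_r$ be the directions of the occupied diameters at $A$, in angular order, and let $u_i$ be the coordinate orthogonal to $v_i$. Work in the triangle $\{X\in C_A:\langle X,v_1\rangle\le H\}$, which has size $O(H)$. Its side opposite to $A$ is called the \emph{base}.

Give index $i$ to the rays of the $i$th diameter, and indices $0$ and $r+1$ to the two other sides of the triangle. Since $\log^2R=o(H)$, they all meet the base in the order of their indices. Inside the triangle, $u_i$ varies by $O(H^2/R)$ along a ray of index $i$.

\emph{Contacts.} Erase all segments that are not long. One at a time, prolong the rays left with a free end until they meet a ray or a side. Every ray now ends at a point called its \emph{contact}. The two rays or sides meeting there are the \emph{legs} of a triangle standing on the base. Legs do not cross, so two such triangles are nested or have disjoint interiors. The \emph{kind} of a contact is the pair $i\le j$ of indices of its legs. Rays whose contact has kind $(i,i)$ are left unplaced, as allowed by (a). From now on $i<j$.

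A triangle of kind $(i,j)$ covers the gap on the base between indices $i$ and $j$. So the triangles of a given kind form a nested chain. If the triangle with apex $X'$ lies in the one with apex $X$, then $X'-X$ is in the cone spanned by the legs at $X$. By the acute angle property,
\[
|X'-X|=O(\langle X'-X,v_1\rangle).
\]
Group the contacts into \emph{clusters} according to their kind and to $\lfloor\langle X,v_1\rangle/\eta\rfloor$. There are $O(H^2)$ clusters. Each one is an interval of its chain and has diameter $O(\eta)$.

Let $\Theta^+$ and $\Theta^-$ be the largest and smallest triangles of a cluster, with apexes $P$ and $Q$. Call $\Theta^+\setminus\operatorname{int}\Theta^-$ the closed region of the cluster, and $\operatorname{int}\Theta^+\setminus\Theta^-$ its open region. The closed region contains the legs of all contacts of the cluster.

We claim that the closed region of a cluster misses the open region of every other cluster. This is clear if their largest triangles have disjoint interiors. Otherwise, say $\Theta_2^+\subset\Theta_1^+$, and it suffices to show $\Theta_2^+\subset\Theta_1^-$. For equal kinds, this holds because clusters are intervals of the chain. For different kinds, $i_1\le i_2<j_2\le j_1$. Both $\Theta_2^+$ and $\Theta_1^-$ then cover the gap between indices $i_2$ and $j_2$, so they are nested. The inclusion $\Theta_1^-\subset\Theta_2^+$ would force equal kinds. The claim follows.

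\emph{Fronts.} The segment $[P,Q]$ cuts the region of a cluster into two possibly degenerate quadrilaterals, one for each of its two indices. The quadrilateral of index $i$ is called \emph{wide} if $1\le i\le r$ and $|u_i(P)-u_i(Q)|\ge R^{-1/4}$. Let $G$ be $[P,Q]$ with a fraction $R^{-1/4}$ of its length removed at each end. For each wide quadrilateral, of index $i$, take the arm $G+\R_+v_i$. Clusters without a wide quadrilateral give no front.

The projection of this arm is at distance at least $R^{-1/2}$ from $u_i(P)$ and $u_i(Q)$, while $u_i$ varies by only $O(H^2/R)$ along the legs. So the arm runs inside its quadrilateral up to the base. By the claim, the arms have disjoint interiors up to the base. Beyond the base they are ordered like their directions, and remain disjoint.

\emph{Types.} The type records the occupied diameters and, for every cluster at every vertex, its kind, which quadrilaterals are wide, and the points $P,Q$ rounded to the grid $R^{-1}\mathbb Z^2$. There are $e^{O(H^2\log R)}$ types. For each type, choose one tessellation and use its fronts and arms for the whole type. This moves the fronts by $O(1/R)$.

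Place a ray in the arm $a$ if its contact belongs to the cluster of $a$, its index is that of $a$, and its offset lies in $I_a$. Any ray of index $i$ with contact in a given cluster has its offset within $O(H^2/R)$ of $u_i([P,Q])$. So the unplaced rays of this cluster have offsets in a set of measure $O(R^{-1/4})$ determined by the type. Let $U$ be the union of these sets. This gives (a).

Property (b) holds for large $C_1$, because the contact of a placed ray is within $O(\eta)$ of its front. For (c), the meeting point is the contact of the first ray. The part of the second ray between that point and the base lies in the closed region of this cluster. Near the base, it also lies in the open region of its own cluster. By the claim, the two clusters coincide, and (c) follows.

For (d), let $X$ be the end in question and $i$ the index of $a$. For large $C_1$, the point $X$ lies in the quadrilateral of $a$, at distance more than $\delta$ from its boundary. This excludes rays of other clusters. Moreover $X$ is within $O(\eta)$ of the line $P+\R v_i$, at distance at least $C_1\eta-O(\eta)$ from $P$. Rays in the other arm of the cluster end within $O(\eta)$ of a line $P+\R v_j$ with $j\ne i$. A large $C_1$ excludes them too.
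\end{proof}

\subsection{Describing a tessellation}

A long segment is \emph{regular} if both its rays are placed, and \emph{exceptional} otherwise. The rays of regular segments are also called regular. Let $b$ be the number of exceptional segments and $h_a$ the number of regular rays in the arm $a$. For each diameter, the numbers $h_a$ have the same sum at both ends.

A short segment is \emph{isolated} if it touches no other short segment. Isolated segments are divided into three classes.
\begin{itemize}
\item A \emph{plain} segment blocks nothing.
\item A \emph{stopper} blocks at least one end, and each end it blocks satisfies the following. It is the end of a regular ray, of an arm $a$ say, its depth is at least $\xi_a+C_1\eta$, and the stopper makes an angle at least $\eta$ with the direction of $a$. By (d), the arm is the same for all these ends.
\item The remaining isolated segments are \emph{special}.
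\end{itemize}

The stoppers of an arm $a$ define a history on its $h_a$ regular rays, ordered by offset. The time of a stopper is the least depth of an end it blocks, minus $\xi_a$. Number the stoppers by decreasing time $t_j$. At step $j$, remove all remaining rays between the first and the last ray blocked by the $j$th stopper, these two included.

We need two properties of this history. When the two extreme rays are distinct, they bound a quadrilateral with the stopper and the base. By the angle condition, this quadrilateral lies on one side of the line of the stopper. All its points have depth at least $\xi_a+t_j$. Rays between the extreme ones cannot leave it. Hence:
\begin{quote}
A ray removed at step $j$ does not cross the line of the $j$th stopper, and ends at depth at least $\xi_a+t_j$.
\end{quote}
Any other stopper that blocks one of the intermediate rays lies in the same quadrilateral, so its time is larger than $t_j$. No ray is therefore removed before the step of the stopper blocking it. Hence:
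\begin{quote}
The interval $J_j$ contains all rays blocked by the $j$th stopper, and its extreme rays are among them.
\end{quote}

Medium segments, exceptional segments, special segments and non-isolated short segments are called \emph{active}. A tessellation is now described in six steps. Along the way, every medium or long segment receives a \emph{cover}, that is a known segment containing it. The sides of $\Delta$ also count as covers.

\paragraph{Step 1.} Give the type, the lines of the long segments, and which of them are exceptional. The offsets determine the arms of the regular rays. An exceptional segment is covered by its whole chord in $\Delta$.

\paragraph{Step 2.} Divide the plane into horizontal strips, and also into vertical strips, of width $\delta/4$. Only $O(R^3)$ strips meet $\Delta$. Assign each medium segment to a strip that it crosses, and give its line. The $j$ segments assigned to one strip meet its two sides in the same order. By \eqref{eq:nu}, their lines range over a set of measure at most $(2R^4)^j/j!^2$.

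For each medium segment, give also its lengths on either side of the midline of its strip, rounded up to integers. There are $O(R^2)$ choices, and they define a cover of length at most $R-\log^2R+2$.

\paragraph{Step 3.} For each arm, give the intervals $J_j$ and the lines of the stoppers. The time $t_j$ is read on the first ray of $J_j$ if the transversal coordinate increases with depth along the stopper, and on the last ray otherwise. By \eqref{eq:nu}, each case has measure at most $(\frac12+o(1))\,dt_j$. So each stopper contributes at most $(1+o(1))\,dt_j$.

Cover a regular ray down to depth $\xi_a+t_j$ if it is removed at step $j$, and down to depth $\xi_a-C_1\eta$ if it survives. The total length $\ell^*$ of all covers satisfies
\begin{equation}
\label{eq:cover}
\ell^*\le Rh-\sum_ah_a\xi_a-\sum_{\text{stoppers}}|J_j|t_j+g(R-\log^2R+2)+o(h)+O(R).
\end{equation}

\paragraph{Step 4.} Attach each special segment to one end that prevents it from being a stopper, and give its line. Each end receives at most one line. The possible lines have measure $O(R)$ for a medium segment and $O(H)$ for an exceptional one. For a regular ray, the line crosses it within $C_1\eta$ of depth $\xi_a$, or at an angle $O(\eta)$ and a depth in $[0,H]$. These lines have measure $O(\eta+H\eta^2)=O(\eta)$.

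\paragraph{Step 5.} The remaining short segments form connected components. Each one is a plain segment or has $j\ge2$ segments. The lowest point of a component is an end of one of its segments, the root, and lies on a cover. Give this cover and the line of the root. Such pairs have total measure $\ell^*$.

If $j\ge2$, give also a rooted plane spanning tree of the touching relation, for which there are at most $4^j$ choices, and the other lines. Each segment touches its parent within distance $\delta$ of a known point of the parent. Its line thus ranges over a set of measure at most $2\delta$, and the touching point becomes a known point of the segment.

\paragraph{Step 6.} All lines are now known, as well as one point of each segment. For an active segment, specify an edge of the line arrangement in $\Delta$ that contains this point and is contained in the segment. There are at most two choices. From the midpoint of this edge, draw two active probes along the line, capped on $\partial\Delta$.

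For a regular ray, draw one probe from the bisector of its diameter. Cap it on $\partial\Delta$ or, if it is removed at step $j$, on the line of the $j$th stopper if that comes first. Two regular probes interact only when they are survivors of the two different arms of one front.

The true ends of the segments form a stopping of this system. Indeed, an end on a stopper or on $\partial\Delta$ is a cap. Plain segments block nothing. If a regular ray ends on a regular ray, then by (c) both survive and they interact. In all remaining cases one of the two segments is active.

Give this stopping. It determines all segments except stoppers and plain segments. A stopper extends both ways from its known point, and a plain segment extends upwards from its known point, until they meet $\partial\Delta$ or the relative interior of a medium or long segment. So the description determines the tessellation.

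\subsection{Summing over descriptions}

Fix the data of Step 1 and numbers $p_a$ as in \eqref{eq:value}. We sum over Steps 6 to 2 in this order.

Let $s_a$ be the number of survivors in the arm $a$. With $q'$ active probes, there are $q\le q'+2h$ probes in all, and
\[
(6q)^{q'}/q'!\le(6/\varepsilon)^{q'}e^{\varepsilon q}\le(6e/\varepsilon)^{q'}e^{2\varepsilon h}.
\]
Apply the first part of Lemma~\ref{lem:stopping}, and then the second part to the survivors of each two-armed front. The number of choices in Step 6 is at most $e^{o(h)}\prod_ap_a^{-s_a}$, times a factor
\[
\Lambda=2(6e/\varepsilon)^2=O(\log R)
\]
for each active segment.

The components of Step 5 form an unordered family. With their factors $\Lambda$, they contribute at most
\[
\exp\Bigl(\ell^*\Bigl(1+\sum_{j\ge2}(4\Lambda)^j(2\delta)^{j-1}\Bigr)\Bigr)
=e^{\ell^*(1+o(1/R))}\le e^{\ell^*+o(h+g+1)} .
\]
We bound $\ell^*$ by \eqref{eq:cover} and distribute its terms among the other steps.

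Step 4 contributes $1+O(\Lambda\eta)=1+o(1)$ for each regular ray, $H^{O(1)}$ for each exceptional segment and $R^{O(1)}$ for each medium segment.

By Lemma~\ref{lem:history}, Step 3 contributes for each arm at most
\[
e^{o(h_a)}\sum_s\omega(h_a,s)p_a^{-s}\le e^{1+o(h_a)}(e^{p_a}/p_a)^{h_a}.
\]

In Step 2, including the factor $2^g$, each strip contributes at most $\sum_jx^j/j!^2\le e^{2\sqrt x}$, where $x=R^{O(1)}e^{R-\log^2R}$. The product over all strips is $e^{o(N)}$.

Altogether, given Step 1, the integral of $2^g$ is at most
\begin{equation}
\label{eq:conditional}
e^{Rh+o(h)+o(N)}\,H^{O(b)}\,\inf_p\prod_a\left(\frac{e^{p_a-\xi_a}}{p_a}\right)^{h_a}.
\end{equation}

It remains to integrate over Step 1. There are $e^{o(N)}$ types, so we may fix one. Let $h_f$ and $b_f$ be the numbers of long and exceptional segments occupying the diameter $f$. In terms of the two offsets $u,u'$ of a long segment, \eqref{eq:nu} gives
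\[
e^R\,d\nu\le(1+o(1))N^2\,du\,du'.
\]
The sets of offsets at the two ends of a diameter determine the lines, because they are matched in increasing order.

\paragraph{The case $b>\varepsilon h$.} At some end of some diameter $f$, at least $j=\lceil c_1\varepsilon h\rceil$ rays satisfy the same alternative in (a), where $c_1>0$ depends only on $D$. Let $u_1<\dots<u_{h_f}$ be the offsets at that end. We claim that they lie in a set of volume at most
\begin{equation}
\label{eq:rare}
(8H)^{h_f}R^{-j/10}/h_f! .
\end{equation}
This is clear if $j$ offsets lie in $U$.

In the other alternative, if the lines numbered $i<i'$ meet at a depth in $[0,H]$, then
\[
u_{i'}-u_i\le(2H/R)(u'_{i'}-u'_i).
\]
These intervals $[i,i']$ cover some number $j'\ge j/2$ of gaps between consecutive offsets. A subfamily with the same union covers each gap at most twice. So the covered gaps have total length at most $8H^2/R\le R^{-1/5}$. There are at most $2^{h_f}$ sets of gaps, and each gives a volume at most
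\[
\frac{R^{-j'/5}}{j'!}\,\frac{(2H)^{h_f-j'}}{(h_f-j')!}.
\]
This proves \eqref{eq:rare}.

At every other end, the offsets have volume at most $(2H)^{h_f}/h_f!$. There are at most $2^h$ choices of exceptional segments, and \eqref{eq:conditional} is at most $e^{Rh+o(N)}H^{O(h)}$. The contribution of this case to the integral of $e^{2\theta h}2^g$ is therefore at most
\[
e^{o(N)}\prod_f\sum_{h_f\ge0}\frac{\bigl(N^2H^{O(1)}R^{-c_1\varepsilon/10}\bigr)^{h_f}}{h_f!^2}=e^{o(N)},
\]
because $\log H=o(\varepsilon\log R)$.

\paragraph{The case $b\le\varepsilon h$.} Fix the numbers $h_a$. Their sum is $2(h-b)=(2+o(1))h$. The exceptional lines, with the factor $H^{O(b)}$, contribute at most
\[
\prod_f\frac{(NH^{O(1)})^{2b_f}}{b_f!^2}
\le\left(\frac{H^{O(1)}}\varepsilon\right)^{2\varepsilon h}\prod_f\frac{(\varepsilon N)^{2b_f}}{b_f!^2}.
\]
The first factor on the right is $e^{o(h)}$, and the product sums to $e^{o(N)}$ over the $b_f$.

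The regular lines contribute at most $e^{o(h)}\prod_a(Nw_a)^{h_a}/h_a!$. The masses $m_a=h_a/N$ turn the fronts and arms of the type into a plan. Using $h_a!\ge(h_a/e)^{h_a}$ and \eqref{eq:conditional}, the contribution to the integral of $e^{2\theta h}2^g$ is at most
\[
\exp\Bigl(NV(m)+(\theta+o(1))\sum_ah_a+o(N)\Bigr).
\]
Fix $\theta'>\theta$. By \eqref{eq:scaling},
\[
V(m)+\theta'|m|=e^{\theta'}V(e^{-\theta'}m)\le2ce^{\theta'}.
\]
So the contribution is at most
\[
\exp\Bigl(2ce^{\theta'}N-\tfrac12(\theta'-\theta)\sum_ah_a+o(N)\Bigr).
\]
Summing over the $O(H^2)$ integers $h_a$ costs a factor $e^{O(H^2)}=e^{o(N)}$. Letting $\theta'$ decrease to $\theta$ proves the bound. The plans that appeared use only occupied diameters, which gives the last statement of the proposition.

\section{Proof of Proposition \ref{prop:lower}}
\label{app:lower}

Discard the arms of zero mass. Call the union of the arms of a front its \emph{piece}. Shorten each front slightly at both ends, and move each one-armed front slightly along its arm. The value changes as little as desired. The pieces at a vertex are now at positive distance from each other and from the boundary of the cone, so we may assume this from the start.

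Let $p_a$ be the minimizers in \eqref{eq:value}. Choose integers $h_a=m_aN+O(1)$ with equal sums at the two ends of each diameter, and put $h=\frac12\sum_ah_a$. Fix a large integer $M$ and let $s_a=\lfloor(1-p_a)M\rfloor$. A small $\zeta>0$ will be fixed in terms of $M$, before $R$ tends to infinity. Rays and depths are as in Appendix~\ref{app:upper}, but offsets are now measured at depth $0$.

\paragraph{Long lines.} For each arm $a$, choose $h_a$ offsets in the interval onto which it projects. Match the offsets at the two ends of each diameter in increasing order. By \eqref{eq:nu}, these families of lines have measure
\begin{equation}
\label{eq:low1}
e^{o(N)}(2R)^{-h}\prod_a\frac{w_a^{h_a}}{h_a!}.
\end{equation}
Lines of the same diameter do not cross in $\Delta$, and make an angle $O(1/R)$ with it. Lines of different diameters cross at bounded distance from their common vertex. We shall cut each ray at bounded depth and within $o(1)$ of its piece. The resulting segments lie inside $\Delta$, and rays of different pieces do not meet near the vertices.

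\paragraph{Stoppers.} Divide the rays of each arm into runs of $M$ consecutive rays. Keep the complete runs whose offsets span at most $1/R$. This leaves out $O(MR)$ rays, which are declared survivors. At bounded depth, the lines of a kept run are within $o(1)$ of each other.

For each kept run of the arm $a$, choose a history with $s_a$ survivors. Require its times to lie in $[\zeta,1/\zeta]$ and to be at least $\zeta$ apart. For each step $j$, choose a line through the point of depth $\xi_a+t_j$ on the first ray of $J_j$, making an angle at least $\zeta$ with every diameter. End the rays of $J_j$ on this line. Draw the part of the line between the extreme rays of $J_j$, prolonged so slightly that it reaches no further line.

This segment lies at depth $\xi_a+t_j+o(1)$. So it misses the other stoppers of its run and the rays removed earlier. It also misses the other runs and the other pieces. By \eqref{eq:nu} and monotone convergence, $\zeta$ can be chosen so that the integral of $e^{-\sum|J_j|t_j}$ over these choices is at least $\omega(M,s_a)/2$ for each kept run. By Lemma~\ref{lem:history} and Stirling's formula, the product of these integrals over the runs of $a$ is at least
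\begin{equation}
\label{eq:low2}
\exp\Bigl(h_ap_a(1-\log p_a)-O(NM^{-1}\log M)-o(N)\Bigr).
\end{equation}

\paragraph{Survivors.} The arm $a$ has $S_a=(1-p_a)h_a+O(N/M)$ survivors. For a one-armed front, cut them at depth $\xi_a$.

Consider a front with two arms $a,a'$. The lines of $a$ cross those of $a'$ within $o(1)$ of the parallelogram that has the front as a diagonal and sides parallel to the arms. This parallelogram lies in the piece. The two directions make an acute angle, so its depth is at most $\xi_a$ for $a$ and at most $\xi_{a'}$ for $a'$. Hence stoppers and removed rays stay away from these crossings, and the survivors form a grid.

Take in each arm the remaining survivor that the other arm reaches first. End one of the two at their crossing and let the other continue. Repeat until one arm is exhausted, and cut the rays still running just after they leave the grid. This gives $\binom{S_a+S_{a'}}{S_a}$ distinct non-crossing configurations. By \eqref{eq:popt}, the ratio of $(1-p_a)m_a$ to $(1-p_{a'})m_{a'}$ is $p_a/p_{a'}$. Stirling's formula then gives
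\begin{equation}
\label{eq:low3}
\log\binom{S_a+S_{a'}}{S_a}=-\sum_{i\in\{a,a'\}}(1-p_i)h_i\log p_i+O(N/M)+o(N).
\end{equation}

Now prolong all free ends, one at a time, until they meet a segment or $\partial\Delta$. The result is a T-tessellation $T_0$ with at most $3h$ internal segments. Their total length is at least
\[
\ell_0=Rh-\sum_ah_a\xi_a-\sum_{\text{stoppers}}|J_j|t_j-o(N)=Rh+O(N).
\]
All the choices can be read from $T_0$. Directions distinguish long lines from stoppers, and offsets give the arms and runs. The survivors are the rays ending at depth less than $\xi_a+\zeta/2$. The ends of the other rays give the histories, and those of the survivors give the decisions in the grids.

\paragraph{Short segments.} Add to $T_0$ exactly $j=k-n(T_0)=Rh+O(N)$ pairwise disjoint chords of its cells, each of length at most $\delta$. The chords of all cells have total measure half the sum of the cell perimeters, which is at least $\ell_0$. Those longer than $\delta$ have measure at most $\pi\operatorname{area}(\Delta)/(2\delta)=O(R^4)$. Each chord already chosen excludes a measure at most $\delta$.

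At every stage, the available chords therefore have measure at least
\[
\lambda=\ell_0-O(R^4)-j\delta=\ell_0-o(N).
\]
Since $\lambda-j=O(N)$ and $j$ is of order $NR$, the families of chords have measure at least
\begin{equation}
\label{eq:low4}
\frac{\lambda^j}{j!}=\exp\bigl(\lambda-O(N/R)-O(\log j)\bigr)=e^{\ell_0-o(N)}.
\end{equation}
The final tessellation has $k$ internal segments. It determines $T_0$, since the added chords are exactly its short segments that block nothing.

We now multiply the estimates \eqref{eq:low1}--\eqref{eq:low4}, the terms $|J_j|t_j$ of $\ell_0$ being integrated in \eqref{eq:low2}. Using $(e^R/2R)^h=\prod_aN^{h_a}$, we obtain
\[
W(n=k)\ge e^{-O(NM^{-1}\log M)-o(N)}\prod_a\frac1{h_a!}\left(\frac{Nw_ae^{p_a-\xi_a}}{p_a}\right)^{h_a},
\]
where the constant in $O(\cdot)$ does not depend on $M$. By Stirling's formula, the product equals $e^{NV(m)+o(N)}$. Letting $R$ and then $M$ tend to infinity completes the proof.

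\end{document}
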